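# A Short Proof of the Profit Ranking for Speculation in Procurement Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A speculator who buys items from sellers ahead of a procurement auction can withhold all but one of them and raise the price. Deng (2023) showed that this is always profitable under the second-price rule and strictly less profitable under the first-price rule. His proof solves the first-price game. I give a short proof that does not. A seller who refuses the speculator's offer can always match the revenue that the speculator would earn with a single item. Hence only multiple purchases can pay, and on these the first-price rule is worse term by term. The argument also gives an explicit gap between the two profits and an explicit condition under which first-price auctions deter speculation.

**Keywords:** speculation, procurement, first-price auction, second-price auction, supply withholding.

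**JEL Classification Codes:** C72, D44, L41.

## 1 Introduction

### 1.1 Motivation

Before a procurement auction, an outsider may offer to buy the sellers' items. If several sellers agree, he can submit one item and keep the others off the market. Deng (2023) models this practice, prompted by purchases of television stations ahead of the FCC's Broadcast Incentive Auction. His main result (Proposition 5) is that the speculator earns strictly more under the second-price rule than under the first-price rule.

The difficulty lies on the first-price side, where the speculator's entry makes the auction asymmetric. Deng first uses payoff equivalence to show that acceptance follows a cutoff. He then shows that the sellers' bids are atomless and strictly increasing on the relevant range, and that they start where the speculator's bids start. This yields exact payoffs and an indifference equation, which he proves has a unique solution. Finally, he compares the resulting profit formulas. The purpose of this paper is to obtain the ranking without this characterization.

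### 1.2 Overview of the Results

Let $K$ be the number of sellers who accept the offer. In a second-price auction, sellers accept below some cutoff $c$, and the speculator receives a payment $Y$ from the auctioneer. His expected profit is exactly
$$E\big[(Y-Kc)\,\mathbf 1\{K\ge2\}\big].$$

Now take a profitable first-price equilibrium with offer $p$, and choose $c$ to give the same acceptance probability. I show that its expected profit is at most
$$E\big[(Y-Kp)\,\mathbf 1\{K\ge2\}\big],\qquad\text{and that } c<p.$$
The ranking follows.

The key step is to discard the event $K=1$. A seller who rejects the offer can imitate the speculator if the speculator is absent, and undercut him if he is present. Either way, the seller can obtain the revenue that the speculator gets from a single item. The offer must therefore be at least that revenue.

The proof uses no envelope theorem, no revenue equivalence, no monotonicity of bids, and no cutoff structure in the first-price game. It also recovers Deng's two companion results: speculation is always profitable in second-price auctions, and it can be unprofitable in first-price auctions. For the latter, a condition valid for any number of sellers replaces his plotted two-seller example.

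### 1.3 Related Literature

The model and the ranking are due to Deng (2023), whose results I cite by their numbers in the arXiv version. I know of no other proof of the ranking. Several ingredients below are his:

- the comparison of the two formats at equal acceptance probabilities;
- the second-price equilibrium (his Proposition 1) and, up to rearrangement, the profit formula (2);
- the revenue formula in Lemma 2(i), and the idea of examining the speculator's extreme bids (his Lemma 3);
- the revenue comparison (4) (his Lemma 6).

I prove each of these where it is needed. What is new is the imitation argument in Lemmas 2(ii) and 3, which replaces the equilibrium characterization. Deng also proves that first-price equilibria exist (his Proposition 3). My bound applies to every symmetric equilibrium, so I neither use nor reprove that result.

First-price auctions in which one bidder's value is commonly known go back to Vickrey (1961) and are studied by Martínez-Pardina (2006). Maskin and Riley (2000) show that strong bidders tend to prefer the second-price rule. Garratt and Tröger (2006) find a similar contrast between formats for speculators who resell after the auction. Bounding equilibrium payoffs by simple deviations is the standard method of the price-of-anarchy literature, surveyed by Roughgarden, Syrgkanis, and Tardos (2017).

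Section 2 states the model. Sections 3 and 4 treat the two formats, and Section 5 compares them. Section 6 concludes. The three lemmas are proved in the Appendix.

## 2 Model

An auctioneer wants one item and sets a reserve price $r\in(0,1]$. Each of $N\ge2$ risk-neutral sellers owns one item. Their private values are drawn independently from a CDF $F$ on $[0,1]$ that has a density and satisfies $F(v)>0$ for $v>0$. A seller with value $v$ gets $t-v$ if he sells at price $t$, and 0 if he does not sell. A risk-neutral speculator starts with no item and values items at zero.

The speculator first offers all sellers a price $p\in[0,r]$. They accept or reject simultaneously, and the number $K$ of acceptances becomes public. The sellers who rejected then bid in the auction, joined by the speculator if $K\ge1$. Bids are nonnegative and may depend on $K$, on the bidder's own value, and on private randomization.

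The lowest bid wins, provided it is at most $r$. In the first-price auction (FPA), the winner is paid his bid. In the second-price auction (SPA), he is paid the smaller of $r$ and the lowest competing bid. Ties are settled by a fair lottery. The Appendix shows that the tie-breaking rule is immaterial.

I adopt Deng's restrictions on play.

**Assumption 1.** The speculator submits one item and withholds the rest. In the SPA, he bids 0 and the sellers bid their values. In the FPA, all sellers use the same strategy, and none bids below his value.

An *equilibrium* following an offer is a Bayesian Nash equilibrium of the remaining game in which every type best responds and Assumption 1 holds. This covers all the perfect Bayesian equilibria that Deng considers. Let $V_{\rm SPA}$ and $V_{\rm FPA}$ be the suprema of the speculator's expected profit over all offers and all equilibria following them.

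**Assumption 2.** $F(r/2)<1$.

Deng's formulas divide by $1-F(v)$ for every $v<r$, so they presuppose more than this. Section 5.2 shows that the strict ranking needs some such condition and describes what happens without it.

When each seller accepts independently with probability $a$, I write
$$\pi_k:=\binom Nk a^k(1-a)^{N-k}=\Pr[K=k].$$

## 3 Speculation under the Second-Price Rule

### 3.1 Acceptance Decisions

Let $Z$ be the minimum of $r$ and the values of a given seller's $N-1$ rivals. Define $P(v):=E\max\{v,Z\}$, so that
$$P(v)=v+\int_v^r[1-F(x)]^{N-1}dx\qquad\text{for }v\le r. \tag{1}$$
The function $P$ is continuous. It is strictly increasing because $\Pr[Z\le v]>0$ for $v>0$.

**Lemma 1.** *In every SPA equilibrium following the offer $p$, a seller accepts if $P(v)<p$ and rejects if $P(v)>p$. This rule is an equilibrium.*

Each offer thus has a single equilibrium outcome, and the offer $P(c)$ induces the cutoff $c$.

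### 3.2 The Speculator's Profit

Fix a cutoff $c\in(0,r]$ with $a:=F(c)<1$. The value of a seller who rejects exceeds $x$ with probability
$$S(x):=\min\Big\{1,\ \frac{1-F(x)}{1-a}\Big\}.$$
Given $K=k\ge1$, the speculator is paid the minimum of $r$ and the $N-k$ remaining values. His expected revenue is then
$$y_k:=\int_0^r S(x)^{N-k}dx,\qquad y_N=r.$$

Equation (1) says that $P(c)=c+(1-a)^{N-1}(y_1-c)$. The speculator's expected outlay is therefore
$$Na\,P(c)=c\sum_{k\ge1}k\pi_k+\pi_1(y_1-c)=\pi_1y_1+c\sum_{k\ge2}k\pi_k.$$
Subtracting this from his expected revenue $\sum_{k\ge1}\pi_ky_k$ gives his profit,
$$\Pi_{\rm SPA}(c)=\sum_{k=2}^N\pi_k\,(y_k-kc). \tag{2}$$

**Proposition 1.** $V_{\rm SPA}>0$.

*Proof.* Since $S\ge1-F$, every $y_k$ is at least $\int_0^r[1-F(x)]^Ndx$, a positive number that does not depend on $c$. So every term of (2) is positive when $c>0$ is small. ∎

## 4 Speculation under the First-Price Rule

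### 4.1 Bounds on Equilibrium Play

Fix an offer $p$ and an FPA equilibrium following it. Let $a$ be the probability that a seller accepts, and let $\Pi_{\rm FPA}$ be the speculator's expected profit.

If $a=0$, the profit is zero. If $a=1$, then $F(p)=1$, because nobody accepts less than his value. Assumption 2 then gives $p>r/2$, so the profit is at most $r-Np<0$.

For the rest of this subsection, let $0<a<1$. Every value of $K$ then has positive probability, so bids must be optimal in every auction. The sellers who reject have independent values with the continuous survival function
$$T(x):=\Pr[v>x\mid\text{reject}].$$
Let $R_k$ be the speculator's expected revenue given $K=k$. Clearly $R_N\le r$.

**Lemma 2.** *Consider the auction with $K=k$, where $1\le k\le N-1$.*

*(i) $R_k=\max_{0\le b\le r}\,b\,T(b)^{N-k}$.*

*(ii) For every $\varepsilon>0$, each seller in this auction has a bid that brings him expected revenue of at least $R_k-\varepsilon$.*

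Part (i) comes from the speculator's highest bid, which every seller with a lower value undercuts. Part (ii) comes from his lowest bid. A seller who undercuts that bid has one fewer seller to beat than the speculator has.

The next lemma turns these facts into two lower bounds on the offer. Define
$$\delta:=\max_{r/2\le x\le r}\,(x-r/2)\,[1-F(x)]^{N-1}.$$
By Assumption 2 and the continuity of $F$, we have $0<\delta\le r/2$.

**Lemma 3.** *(i) $p\ge R_1$. (ii) If $p\le r/2$, every seller who accepts has a value of at most $p-\delta$.*

### 4.2 The Speculator's Profit

For $0<a<1$, Lemma 3(i) says that buying exactly one item never pays. Dropping that event gives
$$\Pi_{\rm FPA}=\sum_{k=1}^N\pi_k(R_k-kp)\ \le\ \sum_{k=2}^N\pi_k(R_k-kp). \tag{3}$$
Since $R_k\le r$, a positive profit requires $p<r/2$.

**Proposition 2.** *If $[1-F(r)]^{N-1}\ge1/2$, then no FPA equilibrium gives the speculator a positive profit. For any $F$ and $N$, this condition holds when $r$ is small enough.*

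*Proof.* We may assume $0<a<1$. Sellers with values above $r$ reject, so $T(r)\ge1-F(r)$. Lemmas 3(i) and 2(i) give $p\ge R_1\ge r\,T(r)^{N-1}\ge r/2$. The last sentence of the proposition holds because $F(r)\to0$ as $r\to0$. ∎

## 5 Comparing the Two Formats

### 5.1 The Ranking

**Proposition 3.** *The speculator earns strictly more under the second-price rule than under the first-price rule. More precisely,*
$$V_{\rm FPA}\ \le\ \Big(1-\frac{2\delta}{r}\Big)V_{\rm SPA}\ <\ V_{\rm SPA}.$$

*Proof.* The second inequality follows from Proposition 1 and $\delta>0$. The middle expression is nonnegative, so for the first inequality it suffices to consider an FPA equilibrium with $\Pi_{\rm FPA}>0$. By Section 4, it has $0<a<1$ and $p<r/2$.

Lemma 3(ii) gives $a\le F(p-\delta)$. Hence there is a $c\in(0,p-\delta]$ with $F(c)=a$. The SPA offer $P(c)$ produces the same probabilities $\pi_k$ as the FPA equilibrium.

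Next, $T\le S$, because $T\le1$ and $(1-a)T(x)\le1-F(x)$. For $k<N$, let $b$ attain the maximum in Lemma 2(i). Since $S$ is nonincreasing,
$$R_k\le b\,S(b)^{N-k}\le\int_0^bS(x)^{N-k}dx\le y_k. \tag{4}$$
Also $R_N\le r=y_N$. So for every $k\ge2$,
$$R_k-kp\ \le\ y_k-kc-2\delta\ \le\ \Big(1-\frac{2\delta}{r}\Big)(y_k-kc),$$
where the last step uses $y_k-kc\le r$. Multiply by $\pi_k$ and sum over $k\ge2$. By (2) and (3),
$$\Pi_{\rm FPA}\le\Big(1-\frac{2\delta}{r}\Big)\Pi_{\rm SPA}(c)\le\Big(1-\frac{2\delta}{r}\Big)V_{\rm SPA}.\qquad∎$$

### 5.2 The Role of Assumption 2

Without Assumption 2, the two formats can tie. Let $N=2$ and $r=1$, and let values be uniform on $[0,1/4]$.

- In the SPA, a cutoff $c<1/4$ earns $16c^2(1-2c)<1/2$ by (2). An offer $p\ge1/4$ buys both items and earns $1-2p$. Thus $V_{\rm SPA}=1/2$.
- In the FPA, both sellers accept the offer $1/4$ if the speculator answers a refusal by bidding $1/4$. This also earns $1/2$. Deng's formula for the first-price profit tends to the same number as the cutoff rises to $1/4$.

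A complete buyout is the only way for an FPA equilibrium to reach $V_{\rm SPA}$. To see this, suppose $F(r/2)=1$, and let $\bar v$ be the top of the support of $F$. Proposition 1, Lemma 2, and Lemma 3(i) remain valid. An FPA equilibrium with $a=1$ earns at most $r-N\bar v$, which the SPA offer $P(\bar v)=\bar v$ also earns.

Now take a profitable FPA equilibrium with $a<1$, so that $p<r/2$. Let $c\le p$ be the least number with $F(c)=a$. If $c=p$, some $x\in(p,r]$ has $F(x)<1$. The proof of Lemma 3(ii), applied to this $x$, bounds all accepting values by $p-(x-p)[1-F(x)]^{N-1}<c$. This contradicts the choice of $c$. Hence $c<p$, and (2)–(4) give $\Pi_{\rm FPA}<\Pi_{\rm SPA}(c)$.

## 6 Conclusion

Under either format, the speculator's gain comes only from buying two or more items. Under the second-price rule, his net cost for each such item is the value of the marginal seller. Under the first-price rule, it is at least the full offer, which is strictly higher, and his revenue is no greater. These facts follow from a few simple deviations, so the formats can be ranked without finding the first-price equilibrium.

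## Appendix: Proofs

**Proof of Lemma 1.** Fix a seller $i$. Let $Z_i'$ equal $Z$ if none of his rivals accepts, and 0 otherwise. Accepting gives him $p-v$, and rejecting gives him $E\max\{Z_i'-v,0\}$. He therefore compares $p$ with the continuous function
$$\varphi_i(v):=E\max\{v,Z_i'\}\ \le\ P(v).$$
Equality holds if no rival with a value above $v$ accepts, because $Z>v$ then implies $Z_i'=Z$.

The inequality shows that a seller with $P(v)<p$ accepts. If any type ever accepts, let $\hat v$ be the supremum of the values at which some seller accepts with positive probability. Some seller $i$ accepts at values arbitrarily close to $\hat v$, so $p\ge\varphi_i(\hat v)=P(\hat v)$. A seller with $P(v)>p$ therefore has $v>\hat v$ and rejects.

Conversely, suppose that the rivals follow the stated rule. If $P(v)\ge p$, all rivals with values above $v$ reject. Then $\varphi_i(v)=P(v)\ge p$, and rejecting is optimal. If $P(v)<p$, accepting is optimal, as shown above. ∎

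**Proof of Lemma 2.** Write $m=N-k$ and $R=R_k$. Sellers do not bid below their values, so the speculator wins with a bid $b\le r$ whenever all $m$ values exceed $b$. Hence
$$R\ge\max_{0\le b\le r}b\,T(b)^m>0.$$

Let $H(x)$ be the probability that a given seller in this auction bids at least $x$. A bid $x\le r$ earns the speculator at most $xH(x)^m$, and a bid above $r$ earns nothing. With probability one, his bid therefore lies in the set
$$\{x\in[0,r]: xH(x)^m\ge R\}.$$
This set is closed, because $H$ is nonincreasing and left-continuous. So it contains the lowest point $\underline b$ and the highest point $\bar b$ of the support of his bid. In particular, $\underline b>0$ and $H(\bar b)>0$.

(i) Consider a seller with value $v<\bar b$. A bid strictly between $v$ and $\bar b$ wins with positive probability, because the speculator bids more with positive probability and $H(\bar b)>0$. So the seller's equilibrium payoff is positive.

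A bid above $\bar b$ never wins. A bid of exactly $\bar b$ can win only by tying with the speculator, and it wins at most half of those ties. If it yields a positive payoff, a slightly lower bid yields more. The seller therefore bids below $\bar b$. It follows that $H(\bar b)\le T(\bar b)$, and so $R\le\bar b\,T(\bar b)^m$.

(ii) Let $0<\varepsilon<\underline b$. A seller who bids $\underline b-\varepsilon$ surely beats the speculator. He beats the other $m-1$ sellers with probability at least $H(\underline b)^{m-1}$. His expected revenue is thus at least
$$\underline b\,H(\underline b)^{m-1}-\varepsilon\ \ge\ R-\varepsilon.\qquad∎$$

*Remark on ties.* The fair lottery is used only in part (i), and any other rule gives the same conclusion. If the speculator's bid has no atom at $\bar b$, a seller who bids $\bar b$ never wins, and the proof is unchanged. If it has an atom there, a seller with $v<\bar b$ who bids $\bar b$ must win almost every tie for the lowest bid, or he would gain by bidding slightly less. The speculator then wins with $\bar b$ only if no seller's value is below $\bar b$, which again gives $R\le\bar b\,T(\bar b)^m$.

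**Proof of Lemma 3.** Take a value $v$ at which a seller accepts. His payoff is $p-v$, and $v\le p$. Suppose that he rejects instead.

(i) If no rival accepts, let him bid the $b$ that attains $R_1$ in Lemma 2(i). He wins whenever the values of all $N-1$ rivals exceed $b$. His expected revenue is then at least $b\,T(b)^{N-1}=R_1$.

If $k\ge1$ rivals accept, Lemma 2(ii) gives him expected revenue of at least $R_k-\varepsilon$. By Lemma 2(i), $R_k\ge R_1$.

In every case he gives up at most $v$. Since accepting is optimal, $p-v\ge R_1-\varepsilon-v$ for every $\varepsilon>0$. Thus $p\ge R_1$.

(ii) Let $x>r/2\ge p$ attain the maximum that defines $\delta$. Let the seller bid $x$ if no rival accepts, and bid above $r$ otherwise. Rivals with values above $x$ reject the offer and bid above $x$. So he wins with probability at least $[1-F(x)]^{N-1}$. Since accepting is optimal and $v\le r/2$,
$$p-v\ \ge\ (x-v)\,[1-F(x)]^{N-1}\ \ge\ \delta.\qquad∎$$
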